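# Petri Nets with Packets: Decidable Reachability Beyond Ackermann

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nets with nested coloured tokens (NNCT) model recursive programs that receive messages while calls are pending. Their coverability problem is Tower-complete. We study reachability for *packet nets*, the NNCT that fill one complex token at a time, seal it, and later eject its whole content. We prove that this problem is decidable and $\mathbf F_{\omega^2}$-hard. To our knowledge, packet nets are the first extension of Petri nets whose exact reachability problem is proven both decidable and non-Ackermannian. The lower bound carries over to asynchronous pushdown systems with shaped stacks. We also show that one unrestricted recursive process makes safety undecidable for these systems.

## I. Introduction

Much of the theory of asynchronous programs rests on reductions to Petri nets. An *asynchronously communicating pushdown system* (ACPS) is a dynamic network of pushdown processes with unordered channels. If a process may receive only when its stack is empty [1], then safety reduces to Petri net coverability and liveness reduces to Petri net reachability [2]. Liveness still reduces to Petri net reachability when each thread may be interrupted a bounded number of times [3].

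Kochems and Ong [4] allow unboundedly many receives at any stack height. Their *shaped stack* constraint bounds only the number of pending calls that may block. The following server satisfies it.

```
server() = receive job   -> server(); send done
         | receive close -> spawn server(); receive commit
```

Each job leaves a pending send on the stack. On `close` a new server takes over, and the old one waits until a `commit` releases its replies.

Kochems and Ong model such stacks by the complex tokens of an NNCT, and prove that coverability is Tower-complete. Coverability cannot express whether a program can finish with every message consumed. That is a reachability question, as are those behind the liveness analyses of [2, 3]. Is reachability decidable for such tokens, and does it still reduce to Petri nets?

*Our contributions.* We isolate the mechanism of the example. A *packet net* writes tokens into an open packet while it runs, seals the packet, and later ejects the content of any sealed packet. Neither the number of packets nor their size is bounded.

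1. Reachability for packet nets is decidable (Theorem 1). The proof tests non-negativity only at finitely many positions selected by automata. A compactness argument shows that these tests are complete.
2. The problem is $\mathbf F_{\omega^2}$-hard (Theorem 3). So reachability for NNCT and shaped ACPS has no Ackermannian reduction to Petri net reachability, although their coverability is primitive recursive.
3. With one stack added, even coverability is undecidable (Theorem 4).

| Model | Coverability | Reachability |
|---|---|---|
| Petri nets | ExpSpace-complete | Ackermann-complete |
| Packet nets | in Tower [4] | **decidable, $\mathbf F_{\omega^2}$-hard** |
| NNCT, shaped ACPS | Tower-complete [4] | **$\mathbf F_{\omega^2}$-hard** |
| Packet nets with a stack | **undecidable** | **undecidable** |

We do not settle the decidability of reachability for all NNCT, and our algorithm comes with no complexity bound.

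*Notation.* Vectors are compared componentwise. A *circulation* is a multiset of edges that enters each vertex as often as it leaves it. We use the lemmas of Dickson and Higman, the decidability of reachability for vector addition systems with states (VASS) [5], and the Steinitz lemma [6] in this form: $m$ vectors of $\mathbb R^d$ with maximum norm at most $D$ and sum $s$ can be ordered so that, for every $i$, the first $i$ of them sum to within $2dD$ of $(i/m)s$.

## II. Nets with Packets

**Definition 1.** A *packet net* has finite sets of states, counters $C$ and packet places $Y$, two distinguished states $s_{\rm in},s_{\rm fin}$, and finitely many rules. A configuration consists of a state, values $v\in\mathbb N^C$, an *open packet* $o\in\mathbb N^C$, and a finite multiset of *waiting packets* $(y,a)\in Y\times\mathbb N^C$. A rule changes the state and performs one operation:

- `inc c` and `dec c` change $v(c)$ by one;
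- `put c` increments $o(c)$;
- `seal y` adds $(y,o)$ to the waiting packets and sets $o$ to $0$;
- `eject y` removes some waiting packet $(y,a)$ and adds its *content* $a$ to $v$.

*Reachability* asks for a run from $s_{\rm in}$ to $s_{\rm fin}$ that starts and ends with $v=o=0$ and no waiting packet.

Other sources and targets reduce to this case. Initial rules build the source. A packet that is guessed to belong to the target has its tokens counted in the finite control instead.

A packet net is a total-transfer NNCT in the sense of [4]. States and counters are simple places, and the open packet is the only token of one complex place. Sealing moves this token and creates an empty one. Ejecting is a total transfer followed by the removal of the empty token.

Call an ACPS configuration *quiescent* if all stacks and channels are empty.

**Proposition 1.** *For a fixed $K$, reachability for packet nets reduces in polynomial time to reaching a quiescent configuration in a $K$-shaped ACPS.*

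*Proof.* Each packet is a process with the rules
$$\mathit{Open}\to{?\mathit{put}_c}\;{!\mathit{ack}}\;\mathit{Open}\;\mathit{Send}_c,\qquad \mathit{Open}\to{?\mathit{seal}_y}\;{!\mathit{ack}}\;{?\mathit{eject}_y}\;{!\mathit{ack}},\qquad \mathit{Send}_c\to{!c}.$$
Its stack has boundedly many symbols above a word of non-blocking symbols $\mathit{Send}_c$.

A finite-state controller follows the net. It implements `inc c` and `dec c` by $!c$ and $?c$. For the other operations it sends a command and awaits the acknowledgement. It spawns $\mathit{Open}$ at the start and after each seal. In $s_{\rm fin}$ it may seal and eject the last packet through a fresh place and stop.

The only deviation from the net is that ejected tokens may arrive late, which enables nothing new. Quiescence says that all packets were ejected and all their tokens consumed. ∎

## III. Decidability: A Landmark Argument

**Theorem 1.** *Reachability for packet nets is decidable.*

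We relax runs by letting values become negative, except at certain selected positions. If all these relaxations have solutions, we analyse a limit of such solutions and rebuild it into a run. The main difficulty is that tokens in a packet become available only when that packet is ejected. We handle it by moving almost all tokens into packets of bounded size that are ejected no later. Proofs omitted here are in the appendix.

### A. Landmarks

A *pseudo-run* is a path of rules from $s_{\rm in}$ to $s_{\rm fin}$ with a bijection matching each `seal y` to a later `eject y`. We require that no `put` follows the last seal, and that each counter has as many `dec` steps as `inc` and `put` steps together.

Step $t\in\{1,\dots,N\}$ leads from time $t-1$ to time $t$. The values $v_t\in\mathbb Z^C$ are defined as in a run, and the pseudo-run is a run iff they are all non-negative. The seals cut it into *sessions*. Each session but the last ends with a seal and produces a packet. The time just after a seal is a *boundary*.

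A *sweep* is a finite deterministic transducer that relabels the steps, from left to right or from right to left. At the first end of a matched pair it may write a message from a finite set, which it reads at the other end. A set of steps is *definable* if a fixed sequence of sweeps marks it in every pseudo-run. Sessions and packets are identified with their seals.

Sweeps can evaluate any regular property of a position. They can also carry bounded information, such as a truncated content, within a session and between a seal and its ejection.

A *landmark* is given by a definable set. It maps each pseudo-run to the time just after the first step of that set, or to $0$ if the set is empty. Landmarks can be effectively enumerated. A finite set of landmarks is *feasible* if some pseudo-run has non-negative values at all of them.

**Lemma 1.** *Feasibility is decidable.*

**Theorem 2.** *If every finite set of landmarks is feasible, then the net has a run.*

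Theorem 1 follows by searching in parallel for a run and for an infeasible set. The rest of this section proves Theorem 2.

### B. The Limit and Its Gaps

Let $\rho_k$ be a pseudo-run that is non-negative at the first $k$ landmarks. Pass to a subsequence in which the size of each definable set, and each value at each landmark, is eventually constant or tends to infinity. From now on, statements about steps and packets refer to $\rho_k$ for all large $k$.

Identify landmarks that eventually agree. They form a countable linear order from $0$ to $N$, closed under $\pm1$ within this range. Values at landmarks are non-negative. The steps of a definable set of bounded size occur at landmarks.

A *gap* $g$ splits this order into a non-empty lower part with no greatest element and a non-empty upper part with no least element. A *neighbourhood* of $g$ is an interval $[p,q]$ between landmarks $p<g<q$. A definable set is *recurrent* at $g$ if it meets every neighbourhood.

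**Lemma 2.** *Let $g$ be a gap.*

*(a) A recurrent set has steps at landmarks arbitrarily close to $g$ on both sides. So its size in each neighbourhood tends to infinity. Any other definable set misses some neighbourhood.*

*(b) Let $z$ be the value of a counter, or the number of waiting packets from a definable set. Either $z$ stays in some $[0,B]$ throughout a neighbourhood, and we call it* bounded *at $g$, or the following holds for every $B$. For each landmark $p<g$, the first time from $p$ on at which $z\notin[0,B)$ is a landmark below $g$, and $z\ge B$ there. Symmetrically, for $q>g$, the last such time up to $q$ is a landmark above $g$, and $z\ge B$ there.*

### C. Cutting the Limit into Cells

We build a decreasing transfinite sequence of landmarks. Start with $N$, and after $w>0$ take $w-1$. At a limit stage, the landmarks chosen so far approach a gap $g$ from above. We then choose a landmark $p(g)<g$ by the three steps below.

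There are countably many landmarks, so the sequence reaches $0$. The set $W$ of its elements has no infinite increasing sequence. Each $w\in W\setminus\{N\}$ either has $w+1\in W$ or is of the form $p(g)$.

*Step 1: kinds.* A counter is *exact* at $g$ if its value is bounded at $g$, and *free* otherwise. Fix a neighbourhood $[p_0,q_0]$, with $q_0\in W$, in which exact counters stay in $[0,B]$. A packet ejected there has at most $B$ tokens of each exact counter. Its *kind* consists of these numbers and its place.

Let $n_{x,q}$ count the waiting packets of kind $x$ that are ejected by time $q$. It is monotone in $q$. After shrinking the neighbourhood, each kind $x$ is therefore one of the following:

- *large*: $n_{x,q}$ is unbounded at $g$ for every $q\in W$ with $g<q\le q_0$;
- *small*: $n_{x,q_0}$ is bounded throughout $[p_0,q_0]$.

Consider packets of small kind that are sealed at a landmark below $g$ and ejected at one above. Any finitely many of them wait simultaneously, so there are only finitely many. Lower $q_0$ below their ejection times. The packets of small kind waiting at a landmark are boundedly many, so they are sealed and ejected at landmarks. Hence:

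**(G1)** A packet of small kind that waits at a landmark of $[p_0,q_0]$ is sealed and ejected on the same side of $g$ as that landmark.

The steps in $[p_0,q_0]$ form a walk in a finite graph $G$. A vertex records the state, the exact values, and $n_{x,q_0}$ for the small kinds $x$. An edge records the rule and, for a seal or ejection, the kind of the packet if it has one. This labelling is definable, since the recorded numbers at $p_0$ are eventually constant.

*Step 2: shapes and loops.* If seals are not recurrent, call $g$ *quiet*, shrink the neighbourhood so that it contains none, and put $\hat G=G$. Otherwise call $g$ *busy* and make $p_0$ a boundary.

Given $T\ge1$, reduce each session of a busy neighbourhood as follows. Append its edges one at a time to a word, the *trace*. If the new edge is among its first $T$ occurrences in the session, freeze the whole trace. Otherwise, if the unfrozen part now ends in a cycle, erase that cycle.

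The unfrozen part repeats no vertex, and the number of freezes is bounded. So a finite automaton computes the trace. The final trace is the *shape* of the session, and the erased cycles are its *loops*. Let $\hat G$ be the product of $G$ with this automaton.

For a simple cycle $\lambda$ without seals, let $P(\lambda,T)$ be the set of sessions that use each edge of $\lambda$ at least $T$ times. Their shapes contain every edge of $\lambda$. Any session from which $\lambda$ is erased belongs to $P(\lambda,T)$.

*Step 3: targets.* Suppose $P(\lambda,T)$ is recurrent. Consider the $w\in W$ above $g$ for which the packets of $P(\lambda,T)$ ejected by time $w$ are *not* recurrent. If there is no such $w$, the *target* of $\lambda$ is $g$. Otherwise take the greatest one. Then $w<N$, and $w+1\notin W$ because one step ejects at most one packet. So $w=p(g')$ for a gap $g'$, which is the target.

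As $T$ grows, $P(\lambda,T)$ shrinks. It either ceases to be recurrent or its target moves weakly upwards. Targets cannot move upwards forever, so we can fix $T$ beyond all changes, for all $\lambda$.

Finally choose a neighbourhood $[p(g),q(g)]\subseteq[p_0,q_0]$ that misses the finitely many non-recurrent sets considered here and all non-recurrent edges of $\hat G$. If $g$ is busy, let $p(g)$ be a boundary. Then:

**(G2)** Every edge of $\hat G$ used in $[p(g),q(g)]$ is recurrent.

**(G3)** Every loop $\lambda$ erased there has a target $g'\ge g$, and

- (a) all packets of $P(\lambda,T)$ sealed there are ejected after $p(g')$;
- (b) for each $q'\in W$ above $g'$, those ejected by $q'$ are recurrent at $g$;
- (c) $\lambda$ puts only counters that are free at $g'$.

For (c), note that (b) also holds for every larger $T$. So packets with arbitrarily many tokens of each counter put by $\lambda$ are ejected in $[p(g'),q(g')]$. This is impossible for an exact counter.

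**Lemma 3.** *Finitely many points of $W$ cut $[0,N]$ into* cells*, each a single step or a* long cell *$[p(g),q]$ with $g<q\le q(g)$, such that:*

1. *busy cells begin and end at boundaries;*
2. *the target of each loop of a long cell is the gap of a long cell;*
3. *only boundedly many sessions lie outside busy cells, and a long cell ejects their packets only below its gap.*

We call the sessions in item 3 *irregular* and the others *regular*.

### D. Periods, Entries and Exits

*Classes.* A packet is *due* in the cell that ejects it. The *class* of a regular session records its cell, its shape, the cell where its packet is due and, if that cell is long, the kind of the packet there.

A class is *frequent* if its size tends to infinity. Split the other classes into singletons, give each irregular session its own class, and call all of these *rare*. The *tag* of a packet is its class, except that a frequent packet of small kind is tagged by its kind alone.

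For a long cell, let $\Gamma$ be the finite graph of the steps occurring in it, labelled as in $\hat G$ with two additions. Ejections carry tags. In a busy cell, vertices inside a session record its class and the tokens put so far for the counters that are exact where the packet is due. So each session along a walk of $\Gamma$ has the shape and exact contents that its class prescribes.

**Lemma 4.** *Let $\varphi$ be a circulation on $\Gamma$ in a busy cell. Suppose it seals class $\kappa$ exactly $\varphi(\kappa)$ times and erases $\lambda$ in that class $\varphi(\kappa,\lambda)$ times. Then its edges in class $\kappa$, projected to $G$, are $\varphi(\kappa)$ copies of the shape of $\kappa$ and $\varphi(\kappa,\lambda)$ copies of each $\lambda$.*

*Proof.* Each step adds an edge to the trace and may remove a loop or, at a seal, the shape. Over a circulation the net change is zero. ∎

*Periods.* List how often $\rho_k$ uses each edge of each $\Gamma$, together with its values at the cut points. Subtracting one such list from a much later one gives a vector $h\ge0$. It is positive exactly at the entries that tend to infinity, and it is a circulation in each long cell.

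By (G3b), each loop $\lambda$ of a busy cell has a frequent class $\kappa_\lambda$ from that cell, due in the cell of its target, whose shape contains the edges of $\lambda$. We will move copies of $\lambda$ into sessions of this class.

In a quiet cell, a *block* is an edge of $G$. In a busy cell, it is the shape of a frequent class $\kappa$ with $m\ge0$ copies of a loop $\lambda$ inserted, where $m>0$ requires $\kappa=\kappa_\lambda$. Its packet has *type* $(\kappa,\lambda,m)$. For $m=0$ the block and its type are *plain*, and $\lambda$ is omitted.

Replace $h$ by a multiple so that each loop is erased $h(\lambda)\ge2$ times and each frequent class is sealed more than twice as often as there are loops. The *period* of a quiet cell consists of its edges in $h$. The period of a busy cell has $h(\kappa)$ blocks of class $\kappa$. For each $\lambda$, two blocks of class $\kappa_\lambda$ receive $1$ and $h(\lambda)-1$ copies of $\lambda$. The other blocks are plain.

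By Lemma 4 and (G2), the period is a circulation of blocks that contains every shape of the cell, or every edge if the cell is quiet. Its support is connected, so it forms a closed walk $w$. For each large kind, $w$ ejects as many packets as all periods together seal for this cell. Label these ejections bijectively with the types of those packets. From now on we consider only types that occur in periods.

*Constants.* For a long cell, let $d$ be the number of free counters plus the number of types. Let $D$ be the number of steps in $w$ and a longest simple cycle of blocks together, multiplied by one plus the largest content size of a type. Put $K=(2d+2)D$.

Let $D'$ bound the total content of $K$ packets of each type, plus that of as many block packets of small kind as can wait at once. Put $M=(d+1)K+2D'$.

*Hubs and marks.* By diagonalisation, choose in each $\rho_k$ a time, the *hub* of the cell, that eventually lies above each landmark below $g$ and below each landmark above $g$. In a busy cell take it to be a boundary. It divides the cell into two halves.

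We may give distinct *marks* to a fixed number of regular sessions in each $\rho_k$. We then extend $\Gamma$ to record the mark, and the puts of a marked session up to a fixed threshold.

Pass to a subsequence in which the hub vertex is constant, and each edge count in each half is constant or tends to infinity. In the first case the edge is *thin* in that half. A walk *matches* a half if it has the same end vertices and uses each thin edge exactly as often.

The next lemma concerns only free counters and packets due in the cell.

**Lemma 5.** *For a long cell $[p,q]$, each of the following holds after passing to a subsequence.*

*(E) There are a walk $E$ matching the first half, values $a$, and a finite multiset $I$ of tagged packets. Both $a$ and $I$ are eventually dominated by the values and packets of $\rho_k$ at $p$. From $a$ and $I$, the walk $E$ can be executed without negative values. It ends with all values at least $M$ and at least $M$ frequent packets of each large kind.*

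*(X) Give each rare packet that waits at the hub a fixed* floor*, eventually at most its content. The floor of a frequent packet of large kind is the content of its shape. There are a walk $X$ matching the second half, values $b$ eventually at most $v_q$, and a multiset $O$ of tagged packets with* capacities *at least their floors, such that:*

- *$X$ can be executed from $O$ and leaves no packet waiting.*
- *If contents are at most capacities and the final values are at least $b$, then values are non-negative along $X$ and at least $M$ at its start.*
- *All frequent packets of small kind in $O$, and at least $M$ frequent packets of each large kind, have capacity at least $M$ in every coordinate. We call these* roomy*.*

We choose the *entries* $E$ from right to left. After choosing $E$ and $I$, mark in each $\rho_k$ the regular sessions whose packets dominate $I$, with a threshold above all contents in $I$. These sessions lie in earlier cells. The seal of a marked session is thin. So the entry or exit of its cell will contain one session with this mark, and that session will have the required content.

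We then choose the *exits* $X$ from left to right. A rare packet waiting at a hub is regular by Lemma 3. Its session occurs in an entry or exit that has already been chosen, and we take its content there as its floor. This is eventually at most its content in $\rho_k$, because each edge of its class is either thin or used unboundedly often.

### E. Assembling a Run

Fix $k$ so large that all these inequalities hold and, in each long cell, $\rho_k$ uses each edge at least as often as $E$ and $X$ together. The difference is a circulation $\varphi$ that seals only frequent classes.

In a quiet cell, $\varphi$ already consists of blocks. In a busy cell, Lemma 4 turns it into plain blocks and loops. Add $n_0$ periods, with the same large $n_0$ in all cells, and insert each copy of a loop $\lambda$ into a separate plain block of class $\kappa_\lambda$. Call the resulting circulation of blocks $R$.

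Keep the single-step cells, and replace each long cell by
$$E\cdot(\text{a middle part made of }R\text{ and }n\text{ periods})\cdot X .$$
Each packet is to be ejected in the cell where its class is due.

**Lemma 6.** *The new sequence has the following properties.*

1. *Each long cell ejects as many packets of each kind as are due in it.*
2. *Values at cut points are at least those of $\rho_k$, and the final values are $0$.*
3. *Irregular packets have at least their content in $\rho_k$.*
4. *A packet due in a long cell has at most as many tokens of each exact counter as its kind says.*

**Lemma 7.** *For large $n_0$ and then large $n$, each middle part can be ordered, and its ejected packets chosen, so that every ejection finds a packet of the right kind, free values stay non-negative, and the packets waiting at its end fit the kinds and capacities of $O$.*

*Proof of Theorem 2.* Single-step cells are valid, since values at cut points are non-negative and the rare packet that such a step ejects has been sealed earlier.

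Consider a long cell. By Lemma 6 and the marks, its initial values and packets dominate $a$ and $I$, and its final values dominate $b$. Lemmas 5 and 7 show that all ejections are possible and that free values stay non-negative.

For an exact counter, compare the true value with the non-negative value recorded in $G$. By Lemma 6(4) their difference never increases within the cell. By Lemma 6(2) it is non-negative at the end. So the true value is non-negative throughout.

At the end all packets are ejected and all values are $0$. The last session still has no `put`, so the sequence is a run. ∎

## IV. A Lower Bound

Recall from [7] that $F_0(x)=x+1$, $F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$, $F_{\alpha+\omega}(x)=F_{\alpha+x+1}(x)$ and $F_{\omega^2}(x)=F_{\omega(x+1)}(x)$. Halting of a Minsky machine $\mathcal M$ whose counters are bounded by $F_{\omega^2}(|\mathcal M|)$ is $\mathbf F_{\omega^2}$-complete. This class strictly contains $\mathbf F_\omega=$ Ackermann.

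**Theorem 3.** *Reachability for packet nets is $\mathbf F_{\omega^2}$-hard.*

For $\alpha<\omega^2$ and $x\ge1$, define
$$A_0(x)=2x,\qquad A_{\alpha+1}(x)=A_\alpha^x(1),\qquad A_{\alpha+\omega}(x)=A_{\alpha+x+1}(x),$$
where $\alpha$ is a multiple of $\omega$ in the last clause. By induction these functions are monotone and $A_{\alpha+1}(x)\ge A_\alpha(x)\ge2x$.

A second induction gives $A_\alpha(2x+2)\ge2F_\alpha(x)+2$. At successors it uses $A_\alpha^{x+1}(1)\ge2x+2$.

We write nets as programs whose rules may perform several operations. The command `loop` repeats its body any number of times. We use the multiplication triples and amplifiers of [8, 9, 10].

*Bounded counters.* Suppose $(b,c,d)=(B,n,Bn)$ and these counters must end at zero. Transfer $b$ into complements $\bar x$ of any fixed number of counters $x$, and maintain $x+\bar x=B$. Test $x$ for zero by

```
c -= 2; loop(x̄--, x++, d--); loop(x--, x̄++, d--)
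```

Each loop lowers $d$ by at most $B$. So $c=d=0$ at the end forces every loop to run $B$ times, and every test to be correct. We can thus simulate counter machines with counters in $[0,B]$, using a suitable $n$.

*Amplifiers.* Consider a packet net with three input and three output counters, in which no path from start to exit has a `put` after its last seal. A run is *clean* if at the exit only output counters are non-zero and no packet remains.

The net is an *$F$-amplifier* if, for $B\ge1$, the clean runs from inputs $(B,n,Bn)$ produce exactly the outputs $(F(B),n',F(B)n')$ with $n'\in\mathbb N$. Three transfer loops give an $A_0$-amplifier.

The *weight* of a configuration counts all tokens, in counters and in packets, plus the waiting packets. Each rule changes it by a constant. To *mirror* a quantity on a counter is to add the opposite change to that counter in every rule.

**Lemma 8.** *An $A_\alpha$-amplifier $P$ yields an $A_{\alpha+1}$-amplifier $\mathrm{It}(P)$.*

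*Proof.* Use fresh inputs $b,c,d$, outputs $b',c',d'$, and auxiliary counters.

```
1  loop(c--, k++, e++); loop(d--, f += 4)
2  b'++; loop(c'++, d'++)
3  loop( b--; move (b',c',d') to the input of P; test(e);
         P;   move the output of P to (b',c',d'); test(k) )
4  loop(k--); loop(e--)
```

Here `move` consists of transfer loops, and `test(z)` is `loop(z--, z̃++, f--); loop(z̃--, z++, f--)`. In lines 2 and 3 we mirror the weight of $P$ on $k$, and $b'+c'+d'$ on $e$.

In a clean run, line 1 sets $k=e=n$ and $f=4Bn$, and line 3 is iterated $B$ times. Each of the $4B$ loops in the tests lowers $f$ by at most $n$, so each runs exactly $n$ times. Hence $b'=c'=d'=0$ at every `test(e)`, and $P$ has weight zero at every `test(k)`.

All moves are therefore complete and all calls of $P$ are clean. The output is a triple with first entry $A_\alpha^B(1)$. Conversely, choose the intermediate triples backwards from the desired output, and take $n$ large enough. ∎

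A mirrored rule preserves weight, so it is not changed by further applications of $\mathrm{It}$. Thus $\mathrm{It}^m(P)$ consists of $P$, mirrored once, inside $m$ nested copies of a fixed program. Copy $i$ touches only counters of copies $i-1$, $i$ and $i+1$, where copy $0$ is $P$.

**Lemma 9.** *For $\alpha$ a multiple of $\omega$, an $A_\alpha$-amplifier $P$ yields an $A_{\alpha+\omega}$-amplifier with a constant number of additional rules.*

*Proof.* Use the input triple to implement counters bounded by $B$. We implement unbounded counters $z[0],\dots,z[B]$ by packets, adapting the arrays of [4]. The value of $z[i]$ is the number of packets in a place $y_z$ that hold $i$ tokens of a fresh counter $u$ and $B-i$ tokens of a fresh counter $\bar u$.

To increment $z[i]$, put exactly these tokens and seal. To decrement it, eject from $y_z$ and subtract exactly these tokens. All such packets have $B$ tokens. By induction $u=\bar u=0$ between operations, and a decrement succeeds only on a packet with index $i$.

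Now simulate $\mathrm{It}^{B+1}(P)$. The counters of $P$ and of copy 1 are ordinary counters. Counter $z$ of copy $i\ge2$ is $z[i-2]$, and a bounded counter holds the number of the current copy. The rules of $P$ touch no indexed counter, so the open packet is empty whenever an indexed operation begins.

Write a triple $(B,n'',Bn'')$ into the input of the outermost copy, for a guessed $n''$, and run it. Then move its output to ordinary counters and empty the bounded counters. Clean runs correspond to clean runs of $\mathrm{It}^{B+1}(P)$, which amplifies by $A_{\alpha+B+1}(B)=A_{\alpha+\omega}(B)$. ∎

*Proof of Theorem 3.* Let $m=|\mathcal M|$. Lemma 9 gives an $A_{\omega(m+1)}$-amplifier in polynomial time. Feed it a triple with first entry $2m+2$. Its output provides counters with a bound of at least $F_{\omega^2}(m)$. Simulate $\mathcal M$ on them and empty them when it halts. The empty final configuration is reachable iff $\mathcal M$ halts. ∎

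**Corollary 1.** *Reachability for total-transfer NNCT, and reaching quiescence in $K$-shaped ACPS for a fixed $K$, are $\mathbf F_{\omega^2}$-hard.*

## V. Adding a Stack

Reachability is decidable for Petri nets with one stack [11]. This result cannot be combined with Theorem 1.

**Theorem 4.** *Control-state reachability is undecidable for packet nets with one stack.*

*Proof.* We first generate arbitrary triples $(b,c,d)=(B,k,Bk)$, $k\ge1$.

```
1  loop(x++, x0++, b++); push ⊥
2  one or more times:
     j++, j0++, c++
     loop(x--, x̄++, put α, push A, d++); loop(x̄--, x++)
     loop(j--, j̄++, put β, push T);      loop(j̄--, j++)
     seal y; push #
3  eject y; loop(x0--, α--); loop(j0--, β--)
4  loop( pop #; eject y; β++; loop((pop A, α--) or (pop T, β--)) )
5  pop #; loop(pop A or pop T); pop ⊥
```

Let line 1 set $b=B$, and let line 2 have $k$ rounds. Round $i$ seals a packet with content $(n_i,m_i)\le(B,i)$ and records the same pair on the stack.

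Suppose `x0` and `j0` end at zero. Then line 3 takes $(B,k)$ from a single packet. This must be packet $k$, so $(n_k,m_k)=(B,k)$ and nothing is left over.

The first iteration of line 4 pops this pair and takes $(B,k-1)$ from one further packet. This must be packet $k-1$. By induction $n_i=B$ for all $i$, so $d=Bk$. The run with complete loops exists for every $B$ and $k$.

Use the triple to simulate a Minsky machine with counters bounded by $B$, and then empty the auxiliary counters. Weight zero is reachable at the end iff the machine halts.

Finally, we check the weight as in [12]. At the start, push a guessed number of fresh symbols, add the same number to a new counter, and mirror the weight on that counter. At the end, pop all these symbols while decrementing it. This succeeds iff the weight is zero. ∎

Giving the stack to the controller of Proposition 1 yields:

**Corollary 2.** *Coverability is undecidable for ACPS in which one process is unrestricted and all others are $K$-shaped, for a fixed $K$.*

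## VI. Related Work

*Asynchronous programs.* The closest earlier result is the decidability of reachability for VASS with balloons, by Baumann, Majumdar, Thinniyam and Zetzsche [3]. A balloon is filled in one step from a semilinear set, whereas a packet is filled by an arbitrarily long computation of the net. A balloon can, however, be deflated in stages, which a packet cannot. Balloon reachability reduces to VASS reachability. Their technique of shifting tokens to a balloon that is used earlier is the model for our treatment of loops.

*Extensions of Petri nets.* VASS reachability is Ackermann-complete [9, 13, 14], and remains so with nested zero tests [15]. Reachability is decidable for pushdown VASS, with a hyper-Ackermannian upper bound that is conjectured to be tight [11], and for branching VASS [16]. It is undecidable for nested Petri nets [17] and for nets with name creation [18]. Lemma 8 is a variant of Lasota's amplifier lifting [10]. The new step is Lemma 9, which performs an input-dependent number of liftings inside a fixed net.

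*Techniques.* Entries, periods and exits play the roles of the pumps and cycles in the classical decomposition [5]. Searching for a certificate of non-reachability follows Leroux [19], although our certificates are sets of positions rather than invariants. Lemma 5 is a qualitative form of Rackoff's induction [20]. Lemma 1 follows the translation of data automata into VASS [21].

*Future directions.* Reachability for all NNCT remains open. Our proof moves loops between complete sessions. When several tokens are open at once, or a token can be reopened, moving a loop disturbs other tokens. The exact complexity for packet nets is also open.

## Appendix: Proofs for Section III

### Proof of Lemma 1

A VASS guesses the rules together with the states, labels and messages of all the sweeps, and checks local consistency in its finite control. It has one counter for each place and tuple of messages, incremented at seals and decremented at ejections. Requiring these counters to end at zero guarantees a matching consistent with the messages. Since sweeps are deterministic, the guessed labels are then correct.

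The value $v_\tau(c)$ counts the `inc c` steps up to $\tau$, plus the `put c` steps whose packets are ejected by $\tau$, minus the `dec c` steps up to $\tau$. These sets are definable. The VASS counts the positive and negative parts separately and compares them at the end. It checks the balance equations in the same way. Feasibility is thus an instance of VASS reachability. ∎

### Proof of Lemma 2

(a) The size of a definable set in a fixed neighbourhood is eventually zero or eventually positive. This gives the last claim.

For a recurrent set and $p<g$, its first step after $p$ ends at a landmark $\tau$. If $\tau>g$, then $[p,\tau-1]$ is a neighbourhood that misses the set. So $\tau<g$, and we can repeat from $\tau$. The other side is symmetric.

(b) If $z\ge B$ at $p$, there is nothing to prove. Otherwise $z$ is eventually constant at $p$. A sweep can track it from that constant until it leaves $[0,B)$, using contents truncated at $B$. If it never leaves, $z$ is bounded at $g$.

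Otherwise it leaves at a landmark $\tau$. Values at landmarks are non-negative, so $z\ge B$ at $\tau$. If $\tau>g$, then $z$ is bounded on the neighbourhood $[p,\tau-1]$. The backward case is symmetric. ∎

### Proof of Lemma 3

First, if $g$ is busy, then $W$ contains boundaries arbitrarily close above $g$. Take a seal ending at a landmark $\tau$ close above $g$. Let $w$ be the greatest element of $W$ below $\tau$; then $w>g$.

If $w+1\in W$, then $w+1=\tau$ is a boundary. Otherwise $w=p(g')$ and the seal lies between $w$ and $g'$. So $g'$ is busy and $w$ is a boundary.

Now choose cells from left to right, starting at $0$. At a point $w$ with $w+1\in W$, take a single step. At $p(g)$, choose $q\in W$ with $g<q\le q(g)$ such that:

- $q$ is a boundary if $g$ is busy;
- $q\le p(g')$ for all targets $g'>g$ of this and earlier cells;
- no session meeting an earlier quiet or single-step cell has its packet ejected between $g$ and $q$.

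Each quiet or single-step cell meets just one session. So the last two conditions impose finitely many upper bounds, all above $g$, and $q$ exists. The cut points increase within $W$, so the process ends at $N$.

Items 1 and 2 are immediate. For item 3, the irregular sessions are those meeting a quiet or single-step cell. Those that meet no such cell before the present one are not ejected in it. ∎

### Proof of Lemma 5

Both parts use one induction, applied to different systems.

*The forward system.* A state consists of:

- a vertex of $\Gamma$;
- the number of uses so far of each thin edge, at most its prescribed count;
- the free values;
- the open packet, if it is due in the cell;
- the tagged waiting packets due in the cell.

Moves follow edges of $\Gamma$. The goal is the hub vertex with all thin counts attained. The *gauges* are the free values and, for each large kind, the number of frequent waiting packets.

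*The backward system.* This follows edges in reverse and stores capacities in place of contents. Undoing an ejection chooses a capacity, at least the floor of the tag if there is one. It subtracts the capacity from the values and adds a packet. Undoing a seal of a packet due in the cell makes a packet with that tag the open one. Undoing a `put` in such a session spends one unit of its capacity, and unused capacity is discarded.

The gauges are the free values and the numbers of roomy frequent packets of each large kind. The goal also requires, for each small kind, at least as many roomy frequent packets as the hub vertex records.

*Bounded witnesses.* Both systems are monotone for larger values, larger contents or capacities, and additional packets. By the lemmas of Dickson and Higman, this is a well-quasi-order.

For a set $J$ of gauges, ignore the values in $J$. Let $U_J$ be the set of states from which the goal can be reached with the other values non-negative throughout, and all gauges outside $J$ at least $M$ at the end.

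Each $U_J$ is upward closed and so has finitely many minimal states. Fix a witness for each. Then there is an $\ell$ such that every state of every $U_J$ has a witness along which no gauge, ignored or not, drops by more than $\ell$. Let $B$ be $M+\ell$ plus the number of rare classes.

*Forward induction.* We claim that at every landmark $\tau$ of the cell below $g$, the state of $\rho_k$ is eventually in $U_J$. If $J$ contains all gauges, follow $\rho_k$ to the hub.

Otherwise suppose some value is outside $J$. Follow $\rho_k$ until a value outside $J$ first leaves $[0,B)$. By Lemma 2 this happens at a landmark $\tau'<g$, where such a value $z$ is at least $B$ and no value is negative.

If instead all values are in $J$, take the gauge $z\notin J$ of a large kind $x$. Let $\tau'$ be the first time from $\tau$ on with $n_{x,q}\ge B$.

In both cases the state at $\tau'$ is in $U_{J\cup\{z\}}$ by induction, and its bounded witness keeps $z\ge M$. So the state at $\tau$ is in $U_J$.

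In particular the state at $p$ is in $U_\emptyset$. Along a subsequence it dominates one fixed minimal state. That state gives $a$ and $I$, and its witness gives $E$.

*Backward induction.* Follow $\rho_k$ backwards from landmarks above $g$, using actual contents as capacities. These respect the floors.

Once all values are in $J$, at a landmark $\tau_0$, add $M$ to every capacity chosen from then on. This is harmless because the values are ignored. For the remaining gauges use $n_{x,q'}$ with $q'\in W$ and $g<q'\le\tau_0$. It is unbounded at $g$ and counts only roomy packets.

By (G1), the packets of small kind waiting at the hub are ejected before $\tau_0$, so they are roomy too. The induction therefore goes through as before.

Along a subsequence, the state at $q$ dominates a fixed minimal state of $U_\emptyset$, which has no packets. It gives $b$, and its witness gives $X$ and $O$. Matching the thin edges ensures that $O$ has exactly as many packets of each small kind as the hub vertex records, so all of them are roomy.

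Finally, values along $X$ are determined backwards from its end. Larger final values and smaller contents can only increase them. ∎

### Proof of Lemma 6

Write $f$ for the counts of $\rho_k$ plus $(n+n_0)h$. By Lemma 4, the new sequence has the same number of sessions of each class as $f$, and uses each edge of each $G$ equally often. It differs only in that some loops $\lambda$ have moved into class $\kappa_\lambda$.

Item 1 is a linear equation satisfied by all $\rho_k$, and hence by $f$. Item 3 follows from $h\ge0$.

The value at a cut point counts the earlier increments, plus the puts due in earlier cells, minus the earlier decrements. For $f$ this is at least the value in $\rho_k$, and it is $0$ at $N$. By (G3a) and Lemma 3(2), moving a loop never makes its puts due in a later cell. This gives item 2.

For item 4, sessions in entries and exits have the exact contents of their classes, by the definition of $\Gamma$. A shape has at most these contents, and by (G3c) inserted loops add none. The exact contents of irregular packets are eventually constant, so $h$ does not change them. ∎

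### Proof of Lemma 7

We consider only packets due in the cell, unless stated otherwise.

*Small kinds.* Packets of small kind that are due in a later cell are rare. By (G1) they are sealed above $g$, and so only in $X$. Also by (G1), no rare packet of small kind waits at the hub.

So throughout the middle part, $G$ records the true number of waiting packets of each small kind. Every ejection of a small kind finds a packet, and we take the oldest. A small kind present at the hub is ejected in every neighbourhood of $g$, by (G1), and hence by $w$.

*Large kinds.* Call a frequent packet waiting at the start of the middle part *exceptional* if it was sealed in an entry or exit. The number and contents of these packets do not depend on $n$. Label those of large kind with the plain type of their class, whose content they dominate. All other frequent packets keep the type of their block.

Lemma 5(E) provides $M$ exceptional packets of each large kind. Relabel $K$ of them with each type of that kind. Likewise assign each type to $K$ roomy packets of $O$, and assign the other frequent packets of large kind in $O$ their plain type.

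The *stock* of a type is the number of waiting packets labelled with it. Label the large ejections of $R$ so that the final stocks are those of $O$. Suppose the periods together seal $\sigma\ge1$ packets of type $\theta$. Then $R$ must eject $n_0\sigma+O(1)$ such packets, where the error depends on neither $n$ nor $n_0$. This is non-negative for large $n_0$, and the totals for each kind are right by Lemma 6(1).

When ejecting a type, prefer exceptional packets. Since $w$ ejects every type, all exceptional packets are gone after a number of periods independent of $n$.

*Ordering.* Run $n$ copies of $w$ from the hub. Decompose $R$ into simple cycles, and insert these into distinct copies in the middle third. Their order is given by the Steinitz lemma, applied to their effects on the stocks and on the nominal values defined below.

Consider a quantity that each labelled block changes by a fixed amount. Suppose it starts at $\alpha+na$ and ends at $\beta+nb$, and both are at least $L$ for all large $n$. Then $a,b\ge0$, the effect of $w$ is $b-a$, and the effect of $R$ is $\beta-\alpha$. After $i$ copies the quantity equals
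$$\alpha+(n-i)a+ib+(\text{effect of the cycles inserted so far}).$$

For large $n$ this is at least $L$ in the first and last thirds. In the middle third it tends to infinity unless $a=b=0$. In that case $\alpha,\beta\ge L$, and the Steinitz lemma gives the lower bound $L-2dD$. Allowing for changes within one copy, the quantity never falls below $L-(2d+1)D$.

Apply this to the stocks with $L=K$. All ejections are then possible.

At the end, each waiting frequent packet has the content of a type. This equals the floor where a plain type was required, and is at most $M$ otherwise. The waiting rare packets are those of $O$, and their contents equal their floors. So the packets fit $O$. By Lemmas 5(X) and 6(2), the free values at the end of the middle part are at least $M$.

*Free values.* At block boundaries, define the *nominal value* $z$ of a free counter as the sum of:

- its true value $v$;
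- the content of the waiting non-exceptional packets of small kind;
- for each waiting exceptional packet, its content minus that of its label, where the latter is $0$ for small kinds.

Each labelled block changes $z$ by a fixed amount. Only the relabelled packets can have less content than their labels. By the choice of $D'$,
$$z_{\rm start}\ge v_{\rm start}-D',\qquad z_{\rm end}\ge v_{\rm end},\qquad v\ge v_{\rm start}+(z-z_{\rm start})-D',$$
and $v\ge z-D'$ once the exceptional packets are gone.

Both $v_{\rm start}$ and $z_{\rm start}$ are affine in $n$ with the same slope, and $v_{\rm start}\ge M$. In the first third, the third inequality therefore gives $v\ge M-D'-D$ at block boundaries.

Afterwards the exceptional packets are gone. The ordering argument with $L=M-D'$ gives $v\ge M-2D'-(2d+1)D$ at block boundaries. Within a block, $v$ drops by at most $D$. Since $M\ge K+2D'$, the free values stay non-negative. ∎
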